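# On quadratic harnesses and Askey–Wilson kernels with $q$ on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bryc, Matysiak and Wesołowski showed that a process with linear regressions and quadratic conditional variances, a quadratic harness, carries five constants $\eta,\theta,\sigma,\tau,\gamma$ with $\gamma\le 1+2\sqrt{\sigma\tau}$. Bryc and Wesołowski constructed such processes for $\gamma<1-2\sqrt{\sigma\tau}$, and others were later found for $\gamma=1\pm2\sqrt{\sigma\tau}$. The band between these two values is treated here by carrying the nonsymmetric Poisson kernel of Askey, Rahman and Suslov, with its multiplication law, to a base $q$ of modulus one. We obtain harnesses for every $(\sigma,\tau,\gamma)$ in the band. The constants $\eta,\theta$ are arbitrary if $\sigma\tau\ge1$, and are otherwise subject to finitely many explicit inequalities. The construction also shows that the five constants need not determine the law of the process.

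**1. Introduction.** Let $(X_t)_{t>0}$ be a square integrable process with

$$EX_t=0,\qquad EX_sX_t=\min(s,t).\tag{1.1}$$

For $0<s<t<u$, let $\mathcal F_{s,u}$ be generated by the values of the process outside the interval $(s,u)$, and put

$$a=\frac{uX_s-sX_u}{u-s},\qquad b=\frac{X_u-X_s}{u-s}.$$

The Wiener process and the compensated Poisson process both satisfy

$$E[X_t\mid\mathcal F_{s,u}]=a+bt,\tag{1.2}$$

and their conditional variances are polynomials in $a$ and $b$. Bryc, Matysiak and Wesołowski [5] proved, under a nondegeneracy assumption, that a conditional variance of degree at most two must have the form

$$\operatorname{Var}[X_t\mid\mathcal F_{s,u}]=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-\gamma s}\Big(1+\eta a+\theta b+\sigma a^2+\tau b^2-(1-\gamma)ab\Big),\tag{1.3}$$

with $\sigma,\tau\ge0$ and $\gamma\le1+2\sqrt{\sigma\tau}$. A process satisfying (1.1)–(1.3) is called a *quadratic harness*. These processes also describe the stationary state of the open asymmetric exclusion process [9].

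The basic existence problem is to find which constants occur. The martingale polynomials of [5] were obtained for $\gamma\le1-2\sqrt{\sigma\tau}$. Bryc and Wesołowski [7] constructed a large family with $\gamma<1-2\sqrt{\sigma\tau}$ from the Askey–Wilson polynomials [2]; see also [6]. Bryc [3] treated $\gamma=1-2\sqrt{\sigma\tau}$, and Bryc and Matysiak [4] gave examples with $\gamma=1\pm2\sqrt{\sigma\tau}$. We know of no earlier nondegenerate example in the remaining band

$$1-2\sqrt{\sigma\tau}<\gamma<1+2\sqrt{\sigma\tau}.\tag{1.4}$$

The obstacle is visible in the base of the polynomials used in [7],

$$q=\frac{1+\gamma-\sqrt{(1-\gamma)^2-4\sigma\tau}}{1+\gamma+\sqrt{(1-\gamma)^2-4\sigma\tau}}.$$

In the band $|q|=1$, and the infinite products defining the Askey–Wilson weight diverge.

Our approach rests on two features of the work of Askey, Rahman and Suslov [1] on the Poisson kernel joining two different Askey–Wilson systems. First, at argument one, and for suitably related parameters, their kernel becomes a product [1, (8.6)]. Up to factors depending on one variable only, it is

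$$\frac{(\lambda^2;q)_\infty}{(\lambda e^{i(\xi+\zeta)},\lambda e^{i(\xi-\zeta)},\lambda e^{i(\zeta-\xi)},\lambda e^{-i(\xi+\zeta)};q)_\infty}.\tag{1.5}$$

Their multiplication law [1, (7.1)] can then be read as a Chapman–Kolmogorov equation, and the transition densities of [7] are of this form. Second, they continue the multiplication law to the unit circle by indenting a contour, and recover a real formula by adding mass points.

In [1] only the argument of the kernel goes to the unit circle. Here we put both $\lambda$ and $q$ there, replacing the products in (1.5) by hyperbolic gamma functions. The analytic input is the hyperbolic Askey–Wilson integral of Ruijsenaars [13] and Stokman [14]. Weights of related type appear in the finite orthogonality relations of Odake and Sasaki [11]. The main work is to find positive real forms of the multiplication law that cover the range of $\eta$ and $\theta$.

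Section 2 recalls the integral, and section 3 states the results. Sections 4 and 5 reduce existence to a multiplication law, which is proved for three families of kernels in sections 6–8. Section 9 completes the existence proof, and section 10 gives a converse. Some special cases are listed in section 11.

**2. The hyperbolic Askey–Wilson integral.** Fix $0<\omega<\pi$ and put

$$h(w)=2\sin\frac{\pi w}{2\omega},\qquad c=(\pi\omega)^{-1/2},\qquad r=c\,\omega,$$

so that $\pi cr=1$. The hyperbolic gamma function [12] is defined for $0<\operatorname{Re}w<2\pi+2\omega$ by

$$\log S(w)=\int_0^\infty\Big(\frac{\sinh(\pi+\omega-w)x}{2\sinh\pi x\,\sinh\omega x}-\frac{\pi+\omega-w}{2\pi\omega x}\Big)\frac{dx}{x}.$$

It extends meromorphically, and

$$S(w+2\omega)=2\sin(w/2)\,S(w),\qquad S(w+2\pi)=h(w)\,S(w).\tag{2.1}$$

Also $S(w)S(2\pi+2\omega-w)=1$ and $S(\bar w)=\overline{S(w)}$. The poles are at $-2j\pi-2n\omega$ and the zeros at $2(j+1)\pi+2(n+1)\omega$, for integers $j,n\ge0$. The function is positive on $(0,2\pi+2\omega)$, and its residue at $0$ is $r$. Uniformly for $a$ in a compact real set and $|x|\ge1$,

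$$|S(a+ix)|\asymp\exp\big(-(\pi+\omega-a)|x|/4\omega\big).\tag{2.2}$$

Signs $\pm$ inside $S$ or $h$ indicate a product over all choices.

For $\mu=(\mu_1,\dots,\mu_4)$ put

$$|\mu|=\mu_1+\dots+\mu_4,\qquad I(\mu)=\frac{\prod_{j<k}S(\mu_j+\mu_k)}{S(|\mu|)}.$$

The integral of [13], [14] is the case $f=1$ of

$$ic\int_{-i\infty}^{i\infty}f(\cos\xi)\,\sin\xi\,\sin\frac{\pi\xi}{\omega}\,\prod_{j=1}^4S(\mu_j\pm\xi)\,d\xi=I(\mu)\,\mathcal E_\mu f.\tag{2.3}$$

Here $f$ is a polynomial of degree $d$, all $\operatorname{Re}\mu_j>0$, and $\operatorname{Re}|\mu|<2\pi+2\omega-2d\omega$. The linear functional $\mathcal E_\mu$ is defined by $\mathcal E_\mu1=1$ and

$$\mathcal E_\mu\prod_{j<n}\big(X-\cos(\mu_1+2j\omega)\big)=\prod_{j<n}\frac{2\prod_{k=2}^4\sin\big(\frac{\mu_1+\mu_k}{2}+j\omega\big)}{\sin(|\mu|/2+j\omega)},\tag{2.4}$$

where $j$ starts from $0$. The general case follows from the case $f=1$, because multiplying the integrand by $2(\cos\xi-\cos\mu_1)$ replaces $\mu_1$ by $\mu_1+2\omega$.

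Formula (2.4) is the usual Askey–Wilson functional with $q=e^{2i\omega}$ and parameters $e^{i\mu_j}$. It is symmetric in the $\mu_j$ and has period $2\pi$ in each of them.

**3. The existence theorem and its complements.** Assume that $\sigma,\tau>0$ and that (1.4) holds. Define $L\in(0,\pi)$ and $\omega\in(0,\pi-L)$ by

$$1-\gamma=2\sqrt{\sigma\tau}\cos L,\qquad \sin\omega=\sqrt{\sigma\tau}\,\sin(L+\omega).\tag{3.1}$$

The second equation has a unique solution, since $\sin(L+\omega)/\sin\omega$ decreases from $\infty$ to $0$. Put $\eta_0=\eta/(2\sqrt\sigma)$, $\theta_0=\theta/(2\sqrt\tau)$ and

$$K_\alpha(Y,Z)=Y^2+Z^2-2YZ\cos\alpha+\kappa\sin^2\alpha.\tag{3.2}$$

Determine the real numbers $Y,Z,\kappa$ from

$$Y-Z\cos L=\eta_0,\qquad Z-Y\cos L=\theta_0,\qquad K_L(Y,Z)=1,\tag{3.3}$$

and let

$$P_n=\prod_{j=1}^nK_{L+2j\omega}(Y,Z).\tag{3.4}$$

We shall prove three statements.

**(A)** *If $P_n\ge0$ for every $n\ge1$ with $L+2n\omega<\pi$, then there is a quadratic harness on $(0,\infty)$ with constants $\eta,\theta,\sigma,\tau,\gamma$. In particular, one exists whenever*

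$$\sigma\tau\ge1,\quad\text{or}\quad\eta\theta\ge0,\quad\text{or}\quad\eta^2\le4\sigma,\quad\text{or}\quad\theta^2\le4\tau.\tag{3.5}$$

**(B)** *If a quadratic harness with these constants has finite moments of order $2n+2$, and $L+(2n+1)\omega<\pi$, then $P_n\ge0$.*

**(C)** *If $\kappa<0$, $Y<-\sqrt{-\kappa}$ and $Z>\sqrt{-\kappa}$, then there is a one-parameter family of Markov quadratic harnesses with these constants and pairwise different laws. This happens, for example, when $\cos(L/2)<\theta_0=-\eta_0<1$.*

Except in boundary cases obtained as limits, the harnesses in (A) are Markov processes with explicit transition probabilities. Except also in some finite-valued cases, their two-dimensional laws have an absolutely continuous part, so they are nondegenerate. These harnesses satisfy $E|X_t|^p<\infty$ exactly when

$$p<p_*:=1+(\pi-L)/\omega.\tag{3.6}$$

Note that $p_*>2$.

Thus, under the moment assumption in (B), all the inequalities in (A) are necessary, with the possible exception of the last. We do not decide that last inequality, and we do not remove the moment assumption. Neither question arises under (3.5).

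Let us check that (3.5) implies the hypothesis of (A). By (3.1), $\sigma\tau\ge1$ is equivalent to $L+2\omega\ge\pi$, and then there is nothing to check. Next,

$$K_\alpha(Y,Z)=(Z-Y\cos\alpha)^2+(Y^2+\kappa)\sin^2\alpha.\tag{3.7}$$

Hence $\theta^2\le4\tau$ means $Y^2+\kappa\ge0$, and then every $K_\alpha(Y,Z)$ is nonnegative. The case $\eta^2\le4\sigma$ is symmetric.

In all other cases $Y=\sqrt{-\kappa}\cos y$ and $Z=\sqrt{-\kappa}\cos z$ with $0<y,z<\pi$, and

$$K_\alpha(Y,Z)=-\kappa\,\big(\cos\alpha-\cos(y+z)\big)\big(\cos\alpha-\cos(y-z)\big).\tag{3.8}$$

For $0<\alpha<\pi$ this is negative exactly when $|y-z|<\alpha<\min(y+z,2\pi-y-z)$. Since $K_L>0$, a negative factor in (3.4) requires $|y-z|>L$. If, say, $y>z+L$, then

$$\cos y<\cos(z+L)<\cos z\cos L,\qquad \cos z>\cos(y-L)>\cos y\cos L,$$

so $\eta\theta<0$. The example in (C) follows directly from (3.3) and (3.7).

**4. Reduction to bridges.** As in [8], it is convenient to work with a process pinned at both ends. For $\alpha,\beta>0$ with $\delta=\alpha+\beta<\pi-\omega$, let $\mathcal E^{\alpha,\beta}_{Y,Z}$ be the linear functional on polynomials of degree at most two with total mass one and

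$$\text{mean}=\frac{Y\sin\beta+Z\sin\alpha}{\sin\delta},\qquad \text{variance}=\frac{\sin\alpha\,\sin\beta\,\sin\omega}{\sin^2\delta\,\sin(\delta+\omega)}\,K_\delta(Y,Z).\tag{4.1}$$

By a *bridge from $Y$ to $Z$* we mean a square integrable process $(V_t)_{0\le t\le L}$, with $V_0=Y$ and $V_L=Z$, such that

$$E[f(V_t)\mid\mathcal G_{s,u}]=\mathcal E^{\alpha,\beta}_{V_s,V_u}f,\qquad\deg f\le2,\tag{4.2}$$

for $0\le s<t<u\le L$. Here $\mathcal G_{s,u}$ is generated by the values outside $(s,u)$. From now on we write $\alpha=t-s$, $\beta=u-t$, $\delta=u-s$.

Time reversal and the map $V\mapsto-V$ take bridges to bridges. Multiplication by $\epsilon$ replaces $\kappa$ by $\epsilon^2\kappa$.

We show that bridges satisfying (3.3) are equivalent to harnesses. Rescaling $X_t$ to $\epsilon^{-1}X_{\epsilon^2t}$ preserves $\eta_0,\theta_0,\sigma\tau,\gamma$, so we may assume $\sigma=\tau=\rho$. Put

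$$T=\frac{\sin t}{\sin(L-t)},\qquad N=\frac{\sin L}{\sin(L-t)},\qquad X_T=\frac{NV_t-Y-TZ}{\sqrt\rho}.\tag{4.3}$$

If $g(t)=g_1\cos t+g_2\sin t$, then

$$Ng(t)=g(0)+Tg(L),\qquad K_{u-s}\big(g(s),g(u)\big)=(g_1^2+g_2^2+\kappa)\sin^2(u-s).\tag{4.4}$$

Let $g$ be the sinusoid through $V_s$ and $V_u$. The mean in (4.2) is $g(t)$, which gives (1.2), with $g(0)=Y+\sqrt\rho\,a$ and $g(L)=Z+\sqrt\rho\,b$.

Let the subscripts $1,2,3$ refer to $s,t,u$. Since $Ne^{it}=1+Te^{iL}$, we have

$$N_1N_3\sin\delta=(T_3-T_1)\sin L,\qquad N_1N_3\cos\delta=1+T_1T_3+(T_1+T_3)\cos L,$$

and similarly for the other pairs of times. By (4.1) and (4.4), the conditional variance of $X_{T_2}$ is therefore

$$\frac{(T_3-T_2)(T_2-T_1)\sin\omega}{\rho N_1N_3\sin(\delta+\omega)}\;K_L(Y+\sqrt\rho\,a,\;Z+\sqrt\rho\,b).$$

By (3.1) and (3.3), the last factor is the polynomial in (1.3). Also $\rho\sin L\cot\omega=1-\rho\cos L$, so

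$$\rho N_1N_3\,\frac{\sin(\delta+\omega)}{\sin\omega}=T_3(1+\rho T_1)+\rho-\gamma T_1.$$

This proves (1.3). Taking $s=0$ and $u=L$ gives $EX_T=0$ and $EX_T^2=T$. Taking only $u=L$ shows that $X$ is a martingale, so (1.1) holds.

Conversely, for a harness the same computation gives (4.2) when $0<s<u<L$. The cases $s=0$ and $u=L$ follow by taking limits, because $X_T\to0$ as $T\to0$ and $X_T/T\to0$ as $T\to\infty$, both in $L^2$.

**5. The multiplication law.** Suppose that for each $0<t<L$ we have a standard Borel space $E_t$, a $\sigma$-finite measure $m_t$ on it, and an injective Borel function $v:E_t\to\mathbb R$, called the position. Let $E_0$ and $E_L$ be single points with positions $Y$ and $Z$. We seek finite kernels $k_{s,t}\ge0$, with $k_{0,L}>0$, such that

$$\int_{E_t}k_{s,t}(e,x)\,k_{t,u}(x,e')\,f(v(x))\,m_t(dx)=k_{s,u}(e,e')\;\mathcal E^{\alpha,\beta}_{v(e),v(e')}f\tag{5.1}$$

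for all $e\in E_s$, $e'\in E_u$ and $\deg f\le2$.

Given such kernels, the case $f=1$ shows that

$$k_{0,L}^{-1}\;k_{0,t_1}k_{t_1,t_2}\cdots k_{t_n,L}\;dm_{t_1}\cdots dm_{t_n}\tag{5.2}$$

are the finite-dimensional laws of a Markov process. Its law at time $t$, given the states outside $(s,u)$, is $k_{s,t}k_{t,u}\,dm_t/k_{s,u}$. By (5.1), its position is a bridge.

To connect (5.1) with section 2, take $\kappa=-1$, $Y=\cos y$ and $Z=\cos z$ with $y,z$ complex, and

$$\mu=(\alpha+y,\ \alpha-y,\ \beta+z,\ \beta-z).\tag{5.3}$$

Then (2.4) reads

$$\mathcal E_\mu\prod_{j<n}\big(X-\cos(\alpha+y+2j\omega)\big)=\prod_{j<n}\frac{\sin(\alpha+j\omega)}{\sin(\delta+j\omega)}\big(Z-\cos(\delta+y+2j\omega)\big).\tag{5.4}$$

The case $n=1$ gives the mean in (4.1). Shifting both $\mu_1$ and $\mu_2$ by $2\omega$ in (2.3) gives

$$\mathcal E_\mu K_\alpha(Y,X)=\frac{\sin\alpha\,\sin(\alpha+\omega)}{\sin\delta\,\sin(\delta+\omega)}\,K_\delta(Y,Z).$$

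By (4.4), the value of $K_\alpha(Y,\cdot)$ at the mean is $K_\delta(Y,Z)\sin^2\alpha/\sin^2\delta$. Subtracting gives the variance in (4.1). Hence $\mathcal E_\mu=\mathcal E^{\alpha,\beta}_{Y,Z}$ on polynomials of degree at most two.

We also need a nonsymmetric form of (2.3). For general $\mu$ let

$$W(\xi)=\sin\xi\prod_{j=1,2}S(\mu_j+\xi)\,S(\mu_j+2\pi-\xi)\prod_{j=3,4}S(\mu_j\pm\xi).\tag{5.5}$$

By (2.1),

$$W(\xi)=h(\mu_1-\xi)\,h(\mu_2-\xi)\,\sin\xi\,\prod_{j=1}^4S(\mu_j\pm\xi).$$

The odd part of $h(\mu_1-\xi)h(\mu_2-\xi)$ is $-h(\mu_1+\mu_2)\sin(\pi\xi/\omega)$. So (2.3) gives

$$\frac ci\int_CW(\xi)f(\cos\xi)\,d\xi=h(\mu_1+\mu_2)\,I(\mu)\,\mathcal E_\mu f,\qquad\deg f\le2,\tag{5.6}$$

when $C$ is the imaginary axis, all $\operatorname{Re}\mu_j>0$, and $\operatorname{Re}|\mu|<2\pi-2\omega$.

The formula persists under analytic continuation in $\mu$, as long as the last inequality holds and $C$ is deformed so as to separate two sets of poles. Those running to the left from the points $-\mu_j$ must stay on its left. Those running to the right from $\mu_1+2\pi,\ \mu_2+2\pi,\ \mu_3,\ \mu_4$ must stay on its right.

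**6. The kernel on the whole line.** Let $\kappa=1$. Take $E_t=\mathbb R$, with position $\sinh x$ and measure $c\cosh x\,dx$. Let $k_{s,t}=\tilde k_{t-s}$, where

$$\tilde k_\alpha(y,x)=\frac{\big|S(\alpha+i(x-y))\,S(\alpha+\pi+i(x+y))\big|^2}{S(2\alpha)}>0.\tag{6.1}$$

For real $y,z$, use (5.6) with

$$\mu=(\alpha-\lambda-iy,\ \ \beta-\lambda-iz,\ \ \alpha+\lambda+iy,\ \ \beta+\lambda+iz)$$

and the contour $\operatorname{Re}\xi=\lambda$. This contour separates the poles for $0\le\lambda\le\pi/2$. At $\lambda=\pi/2$ and $\xi=\pi/2+ix$,

$$W(\xi)=S(2\alpha)S(2\beta)\,\tilde k_\alpha(y,x)\,\tilde k_\beta(x,z)\cosh x.$$

By (2.1), we also have

$$h(\mu_1+\mu_2)I(\mu)=S(2\alpha)S(2\beta)\,\tilde k_\delta(y,z).$$

Finally $\cos\xi=-i\sinh x$, and multiplying all positions by $i$ changes $\kappa=-1$ into $\kappa=1$ in (4.1). Thus (5.6) is (5.1), and a bridge exists for all real $Y$ and $Z$.

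**7. A half-line with additional mass points.** In this section and the next, $\kappa=-1$. The analogue of (1.5) is

$$k_\alpha(\xi,\zeta)=\frac{S(\alpha\pm\xi\pm\zeta)}{S(2\alpha)}.\tag{7.1}$$

For $\xi'=\xi-\alpha-2n\omega$, with $n\ge0$ an integer, put

$$k^0_\alpha(\xi,\xi')=\frac{S(\alpha+\xi+\xi')\,S(\alpha+2\pi-\xi-\xi')\,S(2\alpha+2n\omega)}{r\,S(2\alpha)\prod_{j=1}^n2\sin j\omega},\tag{7.2}$$

and put $k^0_\alpha=0$ for other pairs. If $0<\xi'<\xi<\pi$, all arguments of $S$ in (7.2) lie in $(0,2\pi)$ and $n\omega<\pi/2$. So (7.2) is positive.

By (2.1), the residue of $S$ at $-2n\omega$ is $(-1)^nr/\prod_{j=1}^n2\sin j\omega$. Applying (2.1) also to $S(\alpha-\xi-\xi')$, we get

$$\operatorname*{Res}_{\zeta=\xi'}k_\alpha(\xi,\zeta)=-\frac{r^2}{2\sin(\pi\xi'/\omega)}\,k^0_\alpha(\xi,\xi'),\qquad\xi'\notin\omega\mathbb Z.\tag{7.3}$$

We use the following measure on $(0,\infty)$ and point masses in $(0,\pi)$:

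$$m(dx)=2c\,\sinh x\,\sinh(\pi x/\omega)\,dx,\qquad m_0(\xi)=2r\sin\xi.$$

Let $0\le\operatorname{Re}\xi,\operatorname{Re}\zeta<\pi$, and write $\xi_n=\xi-\alpha-2n\omega$ and $\zeta_n=\zeta-\beta-2n\omega$. For $\deg f\le2$ we claim that

$$\begin{aligned}&\int_0^\infty k_\alpha(\xi,ix)\,k_\beta(ix,\zeta)\,f(\cosh x)\,m(dx)\\&\quad+\sum_{\operatorname{Re}\xi_n>0}k^0_\alpha(\xi,\xi_n)\,k_\beta(\xi_n,\zeta)\,f(\cos\xi_n)\,m_0(\xi_n)\\&\quad+\sum_{\operatorname{Re}\zeta_n>0}k_\alpha(\xi,\zeta_n)\,k^0_\beta(\zeta,\zeta_n)\,f(\cos\zeta_n)\,m_0(\zeta_n)\;=\;k_\delta(\xi,\zeta)\;\mathcal E^{\alpha,\beta}_{\cos\xi,\cos\zeta}f.\end{aligned}\tag{7.4}$$

For $\operatorname{Re}\xi<\alpha$ and $\operatorname{Re}\zeta<\beta$ this is (2.3). Now fix imaginary parts that are nonzero and of different moduli, and increase the real parts. The only poles that cross the contour are the simple poles $\pm\xi_n$ and $\pm\zeta_n$. The integrand of (2.3) is even, so each pair contributes $4\pi i$ times its residue at $\xi_n$ or $\zeta_n$. By (7.3) and $\pi cr=1$, these contributions are the terms displayed. This proves (7.4) when no pole lies on the contour.

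The formula extends by continuity to real values of $\xi$ or $\zeta$ at which its terms are finite. This includes the case where one, but not both, of the real sequences $\xi_n,\zeta_n$ contains $0$. Indeed, the corresponding mass tends to zero, and the double zero of $m$ at $x=0$ keeps the integrand bounded there.

We also need a terminating form. If $0<\xi'=\xi-\delta-2N\omega$ and $\xi<\pi$, then

$$\sum_{n=0}^Nk^0_\alpha(\xi,\xi_n)\,k^0_\beta(\xi_n,\xi')\,f(\cos\xi_n)\,m_0(\xi_n)=k^0_\delta(\xi,\xi')\;\mathcal E^{\alpha,\beta}_{\cos\xi,\cos\xi'}f.\tag{7.5}$$

To see this, first take a generic $\xi$ with $\xi'<\beta$, and compute the residue of (7.4) at $\zeta=\xi'$. The integral is regular there and the second sum is empty. In the first sum exactly the terms $n\le N$ have a pole, and (7.3) gives (7.5). Both sides are real analytic in $\xi\in(\delta+2N\omega,\pi)$, so (7.5) holds throughout that interval.

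Now let $Y=\cos y$ and $Z=\cos z$, where each of $y,z$ belongs to $(0,\pi)$ or to $R=i(0,\infty)$. If both are real, assume that

$$y\ge z,\qquad y+z\le\pi,\qquad L+2j\omega\notin[y-z,\,y+z]\quad(j=0,1,\dots).\tag{7.6}$$

Put

$$\Lambda_t=\{y-t-2n\omega>0:n\ge0\},\qquad\Lambda'_t=\{z-(L-t)-2n\omega>0:n\ge0\},$$

the sets being empty when $y$ or $z$, respectively, is imaginary. Let $E_t=\Lambda_t\cup R\cup\Lambda'_t$, with position $\cos\xi$, measure $m$ on $R$, and masses $m_0$ at the other points. Define $k_{s,t}(\xi,\zeta)$ to be

- $k^0_{t-s}(\xi,\zeta)$ from $\Lambda_s$ to $\Lambda_t$;
- $k_{t-s}(\xi,\zeta)$ from $\Lambda_s\cup R$ to $R\cup\Lambda'_t$;
- $k^0_{t-s}(\zeta,\xi)$ from $\Lambda'_s$ to $\Lambda'_t$;

and zero otherwise.

If one argument of (7.1) lies in $R$, its factors come in conjugate pairs, and the kernel is finite and positive. It remains to consider $\xi\in\Lambda_s$ and $\zeta\in\Lambda'_u$. The interval

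$$J=[\delta-\xi-\zeta,\ \delta-\xi+\zeta]$$

has left end $L-y-z+2j\omega$ for some $j\ge0$, and length at most $2z$. By (7.6) it contains no pole of $S$, and it lies in $(-\pi,2\pi)$, where $S$ has no zeros. Hence $S(\delta-\xi\pm\zeta)>0$.

Moreover $\delta+\xi-\zeta>0$, since otherwise $0\in J$. So $S(\delta+\xi\pm\zeta)>0$ as well. The absence of poles in $J$ also shows that the sequences $\xi_n$ and $\zeta_n$ cannot both contain $0$. For $\delta=0$, it shows that $\Lambda_t$ and $\Lambda'_t$ are disjoint.

The law (5.1) is now (7.4), (7.5) or the time reversal of (7.5). For all other pairs of states both sides vanish. So a bridge from $Y$ to $Z$ exists.

There is also a finite-valued bridge whenever $0<z<y<\pi$ and $y-z=L+2N\omega$. One takes $E_t=\{y-t-2n\omega:0\le n\le N\}$ with the kernel $k^0$, and uses (7.5) alone.

**8. Two half-lines joined by mass points.** Let $Y<-1$ and $Z>1$. Choose any real number $\ell$, and put

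$$E_t=R_-\cup\Lambda_t\cup R_+,\qquad\Lambda_t=(\ell-t+2\omega\mathbb Z)\cap(0,\pi).$$

Here $R_\pm$ are copies of $(0,\infty)$, with positions $\pm\cosh x$ and measure $m$. A point $\xi\in\Lambda_t$ has position $\cos\xi$ and mass $m_0(\xi)$. Let

$$D(w,x)=h(w\pm ix)=2\cosh(\pi x/\omega)-2\cos(\pi w/\omega),$$

which is positive for real $w$ and $x>0$. Define $k_{s,t}$ to be

- $k_{t-s}(ix,ix')$ within $R_-$ and within $R_+$;
- $k^0_{t-s}(\xi,\xi')$ from $\Lambda_s$ to $\Lambda_t$;
- $k_{t-s}(ix,\pi-\xi)$ from $R_-$ to $\Lambda_t$;
- $k_{t-s}(\xi,ix)$ from $\Lambda_s$ to $R_+$.

From $R_-$ to $R_+$ we use the positive kernel

$$k^*_{s,t}(x,x')=\frac{S(t-s+\pi\pm ix\pm ix')}{S(2t-2s)\;D(\ell-s-\pi,x)\;D(\ell-t,x')}.\tag{8.1}$$

All other transitions have weight zero.

We have $k^0_\alpha(\pi-\xi',\pi-\xi)=k^0_\alpha(\xi,\xi')$ and $m_0(\pi-\xi)=m_0(\xi)$. Hence (7.4), (7.5) and the reflection $V\mapsto-V$ give (5.1) in every case except $e=y\in R_-$, $e'=z\in R_+$. In that case we must prove

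$$\begin{aligned}&\int_0^\infty k_\alpha(iy,ix)\,k^*_{t,u}(x,z)\,f(-\cosh x)\,m(dx)\\&\quad+\sum_{\xi\in\Lambda_t}k_\alpha(iy,\pi-\xi)\,k_\beta(\xi,iz)\,f(\cos\xi)\,m_0(\xi)\\&\quad+\int_0^\infty k^*_{s,t}(y,x)\,k_\beta(ix,iz)\,f(\cosh x)\,m(dx)\;=\;k^*_{s,u}(y,z)\,\mathcal Ef,\end{aligned}\tag{8.2}$$

where $\mathcal E=\mathcal E^{\alpha,\beta}_{-\cosh y,\,\cosh z}$. Both sides are continuous in the parameters, as in section 7. So we may assume that $y\ne z$, that $h(2\delta-2\pi)\ne0$, and that $\ell-t$ is not congruent to $0$ or $\pi$ modulo $2\omega$.

Let $C$ follow the imaginary axis, except in two thin horizontal strips around the heights $\pm y$, where it goes out to $\operatorname{Re}\xi=\pi$ and returns. Choose the strips to avoid the heights $0$ and $\pm z$. This contour separates the poles of (5.5) for

$$\mu=(\alpha-\lambda+iy,\ \ \alpha-\lambda-iy,\ \ \beta+iz,\ \ \beta-iz),\qquad0\le\lambda\le\pi.$$

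At $\lambda=\pi$ we have

$$W(\xi)=S(\alpha\pm iy\pm(\pi-\xi))\,S(\beta\pm iz\pm\xi)\,\sin\xi,$$

and $\mathcal E_\mu=\mathcal E$ by periodicity. Formula (5.6) becomes

$$\frac ci\int_CWf\,d\xi=S(2\alpha)S(2\beta)\,\frac{h(2\delta-2\pi)\,S(\delta-\pi\pm iy\pm iz)}{S(2\delta)}\,\mathcal Ef,\tag{8.3}$$

where $f$ stands for $f(\cos\xi)$ under the integral.

Put $A(\xi)=D(\xi+\alpha-\pi,y)$ and $B(\xi)=D(\xi-\beta,z)$, and let $A_0,B_0$ be their values at $\xi=\ell-t$. By (2.1),

$$\begin{aligned}AW&=S(\alpha+\pi\pm iy\pm\xi)\,S(\beta\pm iz\pm\xi)\,\sin\xi,\\BW&=S(\alpha\pm iy\pm(\pi-\xi))\,S(\beta+\pi\pm iz\pm(\pi-\xi))\,\sin\xi.\end{aligned}\tag{8.4}$$

With $\chi(\xi)=\cot\big(\pi(\xi-\ell+t)/2\omega\big)$, there are constants $c_1,c_2$ such that

$$\chi\Big(\frac A{A_0}-\frac B{B_0}\Big)=c_0+c_1A+c_2B,\qquad c_0=\frac{2\,h(\delta-\pi\pm iy\pm iz)}{A_0B_0\,h(2\delta-2\pi)}.\tag{8.5}$$

This elementary identity is proved in the Appendix. Multiplying (8.3) by $c_0$ and using (2.1), we obtain

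$$2S(2\alpha)S(2\beta)\,k^*_{s,u}(y,z)\,\mathcal Ef=\frac ci\int_CAW\Big(\frac\chi{A_0}-c_1\Big)f\,d\xi-\frac ci\int_CBW\Big(\frac\chi{B_0}+c_2\Big)f\,d\xi.\tag{8.6}$$

By (2.2), both functions in (8.4) are $O\big(e^{-(1+(\pi-\delta)/\omega)|\operatorname{Im}\xi|}\big)$ at infinity in the strip $0\le\operatorname{Re}\xi\le\pi$. The exponent exceeds $2$, so the contours may be moved.

In the first integral we straighten $C$ to the imaginary axis, and (8.4) shows that no pole is crossed. Since $AWf$ is odd, the constant $c_1$ drops out and $\chi(ix)$ may be replaced by its odd part,

$$-\frac{2i\sinh(\pi x/\omega)}{D(\ell-t,x)}.$$

The result is $2S(2\alpha)S(2\beta)$ times the third term of (8.2).

In the second integral we move $C$ to the line $\operatorname{Re}\xi=\pi$. The same parity argument, now about $\xi=\pi$, gives $2S(2\alpha)S(2\beta)$ times the first term of (8.2).

The only poles crossed in this second move are those of $\chi$, at the points of $\Lambda_t$. There $B=B_0$ and $\chi$ has residue $2\omega/\pi$. Each pole therefore contributes $4rW(\xi)f(\cos\xi)$, which is $2S(2\alpha)S(2\beta)$ times the corresponding term of the sum in (8.2). This proves (8.2).

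We thus have a Markov bridge for each $\ell$. Its density on $R_+$ at time $t$ is a constant times a positive function independent of $\ell$, divided by $D(\ell-t,x)$. The law of the bridge therefore determines $\cos(\pi(\ell-t)/\omega)$ for all $0<t<L$, and hence determines $\ell$ modulo $2\omega$. Together with section 4, this proves (C).

**9. Moments and limiting cases.** Consider a bridge from sections 6–8 that is not finite-valued. Each unbounded part of $E_t$ has a coordinate $x$. Let $M=1+\log(1+2|Y|+2|Z|)$.

Apply (2.2) to (6.1), (7.1) or (8.1). On each half-line where $|x|\ge M$, the density at time $t$ is comparable to

$$G\,e^{-p_*(|x|-M)}.$$

The constants of comparison depend only on $t,L,\omega$, while $G>0$ may depend on the endpoints. Since the total mass is at most one, $G$ is bounded by a constant depending only on $t,L,\omega$. This proves (3.6). After rescaling to general $\kappa\neq0$, it also gives

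$$E|V_t|^p\le C(p,t,L,\omega)\,\big(\sqrt{|\kappa|}+|Y|+|Z|\big)^p,\qquad p<p_*.\tag{9.1}$$

Now take a sequence of such bridges for which $(\kappa,Y,Z)$ converges. By (9.1) their finite-dimensional laws are tight. Their weak limits along a fixed free ultrafilter are consistent and define a process.

Condition (4.2) says that certain polynomials of degree at most two in $V_s,V_t,V_u$ are orthogonal to all bounded continuous functions of finitely many values outside $(s,u)$. Since $p_*>2$, the bound (9.1) lets us pass to the limit in these relations. So the limit is a bridge.

We can now prove (A). Section 6 covers $\kappa>0$, and $\kappa=0$ follows by a limit. Otherwise rescale to $\kappa=-1$.

Suppose that $|Y|\ge1$ or $|Z|\ge1$. By the symmetries we may assume $Z\ge1$, and by taking limits that $Z>1$ and $|Y|\ne1$. Section 7 applies if $Y>-1$, and section 8 applies if $Y<-1$.

Finally, suppose that $Y=\cos y$ and $Z=\cos z$ with $0<y,z<\pi$. By the symmetries we may assume $y\ge z$ and $y+z\le\pi$. If no number $L+2j\omega$ lies in the open interval $(y-z,y+z)$, then (7.6) holds after any small decrease of $z$, and a limit gives the bridge.

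Otherwise let $n$ be the first index with $L+2n\omega$ in that interval. Then $n\ge1$, $L+2n\omega<\pi$, and $K_{L+2n\omega}<0$ by (3.8). The earlier factors of $P_n$ are nonnegative, so $P_n\ge0$ forces one of them to vanish. This means that $y-z=L+2N\omega$ for some $N<n$, and the finite-valued bridge of section 7 applies. By section 4, (A) is proved.

**10. Necessity of the inequalities.** By (3.7), statement (B) needs proof only for $\kappa<0$, so take $\kappa=-1$. Let $V$ be a bridge with finite moments of order $d$, where $L+(d-1)\omega<\pi$. We first show that

$$E[f(V_t)\mid\mathcal G_{s,u}]=\mathcal E_\mu f,\qquad\deg f\le d,\tag{10.1}$$

with $\mu$ as in (5.3) for the endpoints $V_s,V_u$. The method, comparing two evaluations of a mixed moment, is standard in this subject; compare [5].

By (5.4) and symmetry, $\mathcal E_\mu X^j$ is a polynomial in $Y$ and $Z$. It has degree $j$ in $Z$, with leading coefficient

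$$\prod_{i<j}\frac{\sin(\alpha+i\omega)}{\sin(\delta+i\omega)}.$$

The same holds for $Y$, with $\beta$ in place of $\alpha$.

For $d\le2$, (10.1) is the definition of a bridge. Let $d\ge3$ and assume (10.1) in lower degrees. For $s<t<t'<u$ put

$$M_j=E[V_t^{d-j}V_{t'}^{j}\mid\mathcal G_{s,u}].$$

For $j=1,2$, condition first on $\mathcal G_{t,u}$, or first on $\mathcal G_{s,t'}$. This gives

$$M_j=a_jM_0+Q_j=b_jM_d+Q'_j,$$

where $Q_j,Q_j'$ are polynomials in $V_s,V_u$ whose coefficients depend only on the times and on $\omega$, and

$$a_j=\prod_{i<j}\frac{\sin(u-t'+i\omega)}{\sin(u-t+i\omega)},\qquad b_j=\prod_{i<d-j}\frac{\sin(t-s+i\omega)}{\sin(t'-s+i\omega)}.$$

These numbers are positive, and

$$1-\frac{a_2b_1}{a_1b_2}=\frac{\sin(t'-t)\,\sin(u-s+(d-1)\omega)}{\sin(u-t+\omega)\,\sin(t'-s+(d-2)\omega)}>0.$$

So the two equations determine $M_0$ as a polynomial in $V_s,V_u$, the same for all bridges.

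To identify this polynomial, use the bridges of section 7 of length $u-s$ with both endpoints greater than $1$. Their moments of order $d$ are finite and are given by (2.3). The polynomial therefore agrees with $\mathcal E_\mu X^d$ on an open set, and (10.1) follows.

Now take $d=2n+2$, $s=0$ and $u=L$. Let $p_{n+1}$ be the monic Askey–Wilson polynomial of degree $n+1$ for $\mathcal E_\mu$. Its coefficients are real, and

$$\mathcal E_\mu\,p_{n+1}^2=\nu_1\nu_2\cdots\nu_{n+1},$$

where $\nu_j$ are the recurrence coefficients [2], [10, §14.1]. This identity is rational in the parameters, so it remains valid for $q=e^{2i\omega}$ when its denominators are nonzero. In our notation $\nu_1$ is the variance in (4.1), and for $j\ge2$

$$\nu_j=\frac{\sin j\omega\;\sin(L+(j-2)\omega)\,\sin(\alpha+(j-1)\omega)\,\sin(\beta+(j-1)\omega)}{\sin(L+(2j-3)\omega)\,\sin^2(L+(2j-2)\omega)\,\sin(L+(2j-1)\omega)}\;K_{L+2(j-1)\omega}(Y,Z).$$

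For $j\le n+1$ all the sines are positive. By (10.1), $\nu_1\cdots\nu_{n+1}=E\,p_{n+1}(V_t)^2\ge0$. Since $K_L(Y,Z)>0$, it follows that $P_n\ge0$. This proves (B).

**11. Special cases.** The following cases are particularly simple.

**Case I.** *The purely quadratic harness.* Let $\eta=\theta=0$ and $\sigma=\tau=\rho$. Then $Y=Z=0$ and $\kappa>0$, so the harness exists throughout the band. It is

$$X_T=\frac{\sinh x_t}{\sqrt\rho\,\sin(L-t)},\qquad T=\frac{\sin t}{\sin(L-t)},$$

where $x_t$ is the Markov process of section 6. The density of $x_t$ is proportional to

$$\big|S(t+ix)\,S(t+\pi+ix)\,S(L-t+ix)\,S(L-t+\pi+ix)\big|^2\cosh x.\tag{11.1}$$

**Case II.** *An elementary law.* By (2.1) and the reflection formula,

$$|S(\omega+ix)|^2=\frac1{2\cosh(\pi x/2\omega)},\qquad|S(\pi+\omega+ix)|=1.$$

If $L=2\omega$ and $t=\omega$, then (11.1) is a multiple of $\cosh x/\cosh^2(\pi x/2\omega)$. Direct integration gives $E\sinh^2x_t=\sin^3\omega/\sin3\omega$, in agreement with (4.1).

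**Case III.** *The value $\gamma=1$.* Here

$$L=\frac\pi2,\qquad\tan\omega=\sqrt{\sigma\tau},\qquad Y=\eta_0,\qquad Z=\theta_0,\qquad\kappa=1-\eta_0^2-\theta_0^2.$$

Section 6 covers the open unit disk in the $(\eta_0,\theta_0)$-plane. Outside the disk but inside the circumscribed square, the two corners with $\eta\theta>0$ are covered by section 7. In the two corners with $\eta\theta<0$ the law is not unique, by section 8.

**12. Appendix: proof of (8.5).** Put $w=\pi(\xi-\ell+t)/\omega$, $a=\cosh(\pi y/\omega)$ and $b=\cosh(\pi z/\omega)$. Then

$$A=2a-2\cos(w+\phi),\qquad B=2b-2\cos(w+\psi),$$

where $\Delta=\phi-\psi=\pi(\delta-\pi)/\omega$. We have

$$\cot(w/2)\,(A-A_0)=2\big(\cos\phi\,\sin w+\sin\phi\,(1+\cos w)\big),$$

and likewise for $B$. So the left side of (8.5) is an affine function of $(\cos w,\sin w)$.

Since $2\sin\Delta=h(2\delta-2\pi)\ne0$, the functions $1,A,B$ form a basis of the affine functions on the plane. The coefficient $c_0$ is the value of the left side at the point $(p_1,p_2)$ where $A$ and $B$ both vanish. At this point

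$$A_0=2\big((p_1-1)\cos\phi-p_2\sin\phi\big),\qquad B_0=2\big((p_1-1)\cos\psi-p_2\sin\psi\big),$$

and $(p_1^2+p_2^2)\sin^2\Delta=a^2+b^2-2ab\cos\Delta$. Substitution gives

$$c_0=\frac{4(p_1^2+p_2^2-1)\sin\Delta}{A_0B_0}=\frac{4\,(a^2+b^2-2ab\cos\Delta-\sin^2\Delta)}{A_0B_0\,\sin\Delta}.$$

The last numerator equals

$$D(\delta-\pi,y+z)\,D(\delta-\pi,y-z)=h(\delta-\pi\pm iy\pm iz),$$

which proves (8.5).
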